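\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\a}{\alpha}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp thresholds for the planar Schr\"odinger-Maxwell system]{Sharp coupling thresholds for the 2-dimensional nonlinear Schr\"odinger-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J50, 35Q40, 35B32}
\keywords{Schr\"odinger-Maxwell system; logarithmic potential; exact multiplicity}

\begin{document}

\begin{abstract}
We consider the planar Schr\"odinger-Maxwell system with a positive potential, in the range of exponents where Azzollini and Pimenta found no solution for weak coupling and radial solutions for strong coupling. We prove that positive solutions exist precisely when the coupling constant lies in a closed half-line. They are radial, they form a single curve, and for strong coupling there are exactly two of them. Nonradial solutions with $2k$ nodal sectors have a sharp threshold too, whose order of growth in $k$ we determine.

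For the sign-changing potential we obtain infinitely many solutions for every $p>2$, including the open range $3\le p<4$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Schr\"odinger-Maxwell problem
\begin{equation}\label{P1}\tag{$\mathcal P_1$}
\begin{cases}
-\Delta u+(1+|x|^\a)u-q\phi u+|u|^{p-2}u=0&\text{in }\R^2,\\
\Delta\phi=u^2&\text{in }\R^2,
\end{cases}
\end{equation}
where $\a,q>0$, $p>2$, and $\phi$ is the logarithmic potential of $u^2$. It describes standing waves of a trapped charged field which is repelled by its own electrostatic potential.

In three dimensions, systems of this kind go back to Benci and Fortunato \cite{BF}. For a focusing power $p\in(2,3)$, Ruiz \cite{R1} showed that solvability depends on the size of $q$. Multiplicity was studied in \cite{ARu}, the role of radial symmetry in \cite{R2}, and extremal values of $q$ in \cite{SS}. In the plane, the variational theory was developed in \cite{St,CW,DW} for the attractive sign of the coupling. Recent work on the repulsive sign, with prescribed mass and no trap, is in \cite{SYZ}.

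Problem \eqref{P1} is due to Azzollini \cite{A}. He found infinitely many solutions when $p\le4$, and when $p>4$ and $\a\le\tilde p:=\frac{2p-4}{p-4}$. The remaining range,
\begin{equation}\label{H}\tag{H}
p>4,\qquad \a>\tilde p,
\end{equation}
was treated by Azzollini and Pimenta. As far as we know, their result is the best available.

\begin{theorem}[{\cite[Theorems 3.1, 3.5 and 3.7]{AP}}]\label{th:AP}
Assume \eqref{H}.
\begin{itemize}
\item For small $q$, \eqref{P1} has no nontrivial solution.
\item For large $q$, the energy restricted to radial functions has a minimizer at a negative level and a mountain pass point. The number of radial solutions tends to infinity with $q$.
\item For some $q>0$ there is a nonradial solution.
\end{itemize}
\end{theorem}

This says nothing about intermediate values of $q$. It is also asked in \cite[Remark 3.6]{AP} whether the energy is bounded from below, and has a minimizer, when no symmetry is imposed.

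Our main result is Theorem \ref{th:main}. Under \eqref{H} there is $q_0^*>0$ such that \eqref{P1} has no positive solution for $q<q_0^*$, at least one for $q=q_0^*$, and at least two for $q>q_0^*$. All positive solutions are radial and lie on one $C^1$ curve, and for large $q$ there are exactly two. The energy is coercive on the whole space, and its minimizers are radial.

The same threshold phenomenon occurs for solutions whose nodal domains are $2k$ equal sectors. In Theorem \ref{th:nonrad} we show that the threshold $q_k^*$ satisfies
\[
q_k^*\asymp\frac{k^{2\sigma/(\a+2)}}{\log(k+1)},\qquad \sigma:=\frac{p-4}{p-2}\,(\a-\tilde p).
\]
In particular, nonradial solutions exist for every large $q$. When \eqref{H} fails, there is exactly one solution of each of these types for every $q>0$ (Theorem \ref{th:uniq}).

Two natural questions are only partly answered. We do not prove that there are exactly two positive solutions for \emph{all} $q>q_0^*$. We exclude sign-changing solutions only for $q\le q_0^*/\Lambda$, where $\Lambda<2$ is explicit and tends to $1$ as $\a\downarrow\tilde p$. See Remark \ref{re:open}.

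Our starting point is that, at fixed mass, the energy is convex in $u^2$. This idea comes from Thomas-Fermi-von Weizs\"acker theory \cite{BBL}. It reduces the problem to one scalar equation, $\mu=0$, for a Lagrange multiplier. We study the derivatives of $\mu$ by testing the linearized equation with generators of scalings, a device familiar from uniqueness theory \cite{K}.

We finally consider the sign-changing potential
\begin{equation}\label{P2}\tag{$\mathcal P_2$}
\begin{cases}
-\Delta u+(1+|x|^\a)u-q\phi u-|u|^{p-2}u=0&\text{in }\R^2,\\
\Delta\phi=u^2&\text{in }\R^2.
\end{cases}
\end{equation}
In \cite[Theorem 4.1]{AP} infinitely many solutions are found for $2<p<3$ and for $p\ge4$, and existence for $3\le p<4$ is left open. Theorem \ref{th:P2} covers all $p>2$.

Section \ref{s2} contains the functional setting and the problem with prescribed mass. Section \ref{s3} deals with \eqref{P1}: nonexistence, positive solutions, nonradial solutions, and the exponents outside \eqref{H}. Section \ref{s4} deals with \eqref{P2}.

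\section{Variational framework and some technical results}\label{s2}

Integrals without a domain are taken over $\R^2$, and $r=|x|$. The constants $c,C>0$ depend only on $p$ and $\a$ unless we say otherwise. We write
\[
T(u)=\int|\nabla u|^2,\quad M(u)=\int u^2,\quad P(u)=\int|x|^\a u^2,\quad N(u)=\int|u|^p,
\]
and omit the argument when it is clear. As in \cite{AP}, we work in $X=\{u\in H^1(\R^2):P(u)<\infty\}$, with norm $\|u\|^2=T+M+P$. Put
\[
B(f,g)=\frac1{2\pi}\iint\log|x-y|\,f(x)g(y)\,dx\,dy,\qquad V_0(u)=B(u^2,u^2),
\]
and $\phi_u=\frac1{2\pi}\log|\cdot|*u^2$. By solutions of \eqref{P1} and \eqref{P2} we mean critical points in $X$ of, respectively,
\[
I_q(u)=\frac12\|u\|^2-\frac q4V_0(u)+\frac1pN(u),\qquad J_q(u)=\frac12\|u\|^2-\frac q4V_0(u)-\frac1pN(u).
\]

We have $|\log|x-y||\le\log(1+|x|)+\log(1+|y|)+|x-y|^{-1}$. By the Hardy-Littlewood-Sobolev inequality, $B(u_1u_2,u_3u_4)$ is therefore a bounded four-linear form on $L^{8/3}\cap L^2(\log(2+|x|)dx)$. The space $X$ embeds compactly into this space and into $L^p$. Hence $V_0$ and $N$ are $C^2$ and sequentially weakly continuous on $X$, and their first and second derivatives are compact.

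For \eqref{P1} it is convenient to set $v=\sqrt q\,u$ and $\eps=q^{-(p-2)/2}$, so that
\[
qI_q(u)=E_\eps(v):=\frac12\|v\|^2-\frac14V_0(v)+\frac\eps pN(v).
\]
We shall meet the equation $E_\eps'(v)=\mu v$ with $\mu\in\R$, that is,
\begin{equation}\label{eq:mu}
-\Delta v+Wv=0,\qquad W=1+|x|^\a+\eps|v|^{p-2}-\phi_v-\mu .
\end{equation}
Since $|\phi_v|\le C_v\log(2+|x|)$, we have $W\to+\infty$ at infinity. By standard elliptic theory, a solution $v\in X$ is $C^2$, decays exponentially, and satisfies $(1+|x|^2)^jv\in H^2$ for all $j$. In particular $x\cdot\nabla v\in X$.

We use symmetry classes similar to those of \cite{DW}. Let $Y_0=X$ and $\Omega_0=\R^2$. For $k\ge1$, let $\Omega_k$ be the sector $\{|\theta|<\frac\pi{2k}\}$ in polar coordinates. Let $Y_k$ consist of the $u\in X$ which are odd across each of the $k$ lines $\{\cos k\theta=0\}$. By symmetric criticality \cite{Pa}, each $Y_k$ is a natural constraint. We call $u$ \emph{$k$-positive} if $u\in Y_k$ and $u>0$ in $\Omega_k$. Wirtinger's inequality on circles gives
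\begin{equation}\label{hardy}
k^2\int\frac{u^2}{|x|^2}\le T(u)\qquad(u\in Y_k,\ k\ge1).
\end{equation}
Throughout, $R_k=k^{2/(\a+2)}$. The first lemma is classical.

\begin{lemma}\label{le:neg}
If $f=u_1u_2$ with $u_1,u_2\in X$ and $\int f=0$, then $B(f,f)\le0$.
\end{lemma}
\begin{proof}
Insert $\log|x|=\frac12\int_0^\infty(e^{-t}-e^{-t|x|^2})\frac{dt}t$. The integrand has constant sign in $t$, so Fubini's theorem applies. The first term contributes zero, and Gaussian kernels are positive definite.
\end{proof}

\begin{lemma}\label{le:up}
For $u\in X\setminus\{0\}$ put $\varrho=(P/M)^{1/\a}$, and let $C_0=2^{1+1/\a}$. Then
\begin{equation}\label{up1}
V_0(u)\le\frac{M^2}{2\pi}\log(C_0\varrho),\qquad N(u)\ge cM^{p/2}\varrho^{2-p}.
\end{equation}
Under \eqref{H}, if $u\in Y_k$ and $\ell=\max\{\varrho,R_k\}$, then
\begin{equation}\label{up2}
V_0(u)\le C\,\frac{\log_+(C_0\ell)}{\ell^\sigma}\,\big(\|u\|^2+N(u)\big).
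\end{equation}
Under \eqref{H}, moreover, for each $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{up3}
V_0(u)\le\eta\big(\|u\|^2+N(u)\big)+C_\eta\qquad(u\in X).
\end{equation}
\end{lemma}
\begin{proof}
The bound on $V_0$ follows from Jensen's inequality and $|x-y|^\a\le2^\a(|x|^\a+|y|^\a)$. At least half of the mass lies in the disc of radius $2^{1/\a}\varrho$, and H\"older's inequality on that disc gives the bound on $N$.

By \eqref{hardy} and Jensen's inequality, $T\ge k^2M\varrho^{-2}$. Hence $T+P\ge M\ell^\a$. With $\tau=\frac{p-4}{p-2}$ we have $\sigma=\a\tau-2$, and
\[
\|u\|^2+N\ge(M\ell^\a)^\tau N^{1-\tau}\ge cM^2\ell^{\a\tau}\varrho^{-2}\ge cM^2\ell^\sigma .
\]
This proves \eqref{up2}. Since $\sigma>0$, the case $k=0$ gives \eqref{up3} when $\varrho$ exceeds some $\varrho_\eta$. For $\varrho\le\varrho_\eta$, \eqref{up1} bounds $V_0$ by a multiple of $N^{4/p}$, and $4/p<1$.
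\end{proof}

Inequality \eqref{up3} can also be deduced from \cite[Lemma 2.1]{AP}, taking there $\beta$ slightly larger than $\tilde p$.

We now record the effect of scaling. Set
\[
a=\max\{\a-2,0\},\qquad\kappa=2a+4,\qquad\gamma=\frac{a(p-4)}2-2,\qquad\nu=\kappa+\gamma=\frac{ap}2+2 .
\]
Note that $\gamma>0$ if and only if \eqref{H} holds. For $v_s=e^{as/2}v(e^{-s}\,\cdot)$ we have
\begin{equation}\label{scal}
\begin{split}
2e^{-\kappa s}E_\eps(v_s)={}&e^{-(a+4)s}T+e^{-(a+2)s}M+e^{-(a+2-\a)s}P\\
&+\frac{2\eps}pe^{\gamma s}N-\frac12V_0(v)-\frac{s}{4\pi}M^2 .
\end{split}
\end{equation}
Suppose that $(1+|x|^2)^jv\in H^2$ for all $j$. Differentiating at $s=0$, we get
\begin{equation}\label{poho}
E_\eps'(v)\Big[\frac a2v-x\cdot\nabla v\Big]=\kappa E_\eps(v)+\Theta(v),
\end{equation}
where
\[
2\Theta(v)=-(a+4)T-(a+2)M-(a+2-\a)P+\frac{2\gamma\eps}pN-\frac{M^2}{4\pi}.
\]

Fix a nonzero $\chi\in C_c^\infty(1,2)$, and for $k\ge1$ let $w_k=\chi(r/R_k)\cos k\theta\in Y_k$. This is the dilation by $R_k$ of a function which is bounded uniformly in $k$, is supported in $B_2$, and has mass independent of $k$. Since $k^2=R_k^{\a+2}$, for large $k$ we obtain
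\begin{equation}\label{test}
\|w_k\|^2\le CR_k^{\a+2},\qquad N(w_k)\le CR_k^2,\qquad V_0(w_k)\ge cR_k^4\log R_k .
\end{equation}

The last lemma of this section solves the problem with prescribed mass.

\begin{lemma}\label{le:branch}
Let $p>2$, $\a>0$ and $k\ge0$. For all $m,\eps>0$ there is exactly one pair $v=v(m,\eps)$, $\mu=\mu(m,\eps)$ which solves \eqref{eq:mu} with $v$ $k$-positive and $M(v)=m$. Moreover:
\begin{itemize}
\item[$i)$] $\pm v$ are the only minimizers of $E_\eps$ on $\{w\in Y_k:M(w)=m\}$;
\item[$ii)$] the form $Q[w,w']=E_\eps''(v)[w,w']-\mu\int ww'$ satisfies
\[
Q[w,w]\ge(p-2)\eps\int|v|^{p-2}w^2\qquad\text{if }w\in Y_k,\ \int vw=0;
\]
\item[$iii)$] $v$ and $\mu$ are $C^1$ in $(m,\eps)$, and $e(m,\eps):=E_\eps(v)$ satisfies $\partial_me=\mu/2$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{up1}, $E_\eps$ is coercive on $\{w\in Y_k:M(w)=m\}$, so it has a minimizer there. We may replace the minimizer by its modulus in $\Omega_k$, extended by odd reflection. It then solves \eqref{eq:mu} for some $\mu$, and it is $k$-positive by the strong maximum principle.

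Now let $(v,\mu)$ be any pair as in the statement, and let $H=-\Delta+W$. Since $v$ is a positive Dirichlet eigenfunction of $H$ in $\Omega_k$ with eigenvalue $0$, this is the lowest eigenvalue. Thus $\langle Hw,w\rangle\ge0$ on $Y_k$, with equality only for multiples of $v$. If $w\in Y_k$, $M(w)=m$ and $f=w^2-v^2$, then
\[
E_\eps(w)-E_\eps(v)=\frac12\langle Hw,w\rangle+\frac\eps p\int\Big(|w|^p-|v|^p-\frac p2|v|^{p-2}f\Big)-\frac14B(f,f).
\]
The second term is nonnegative by the convexity of $t\mapsto t^{p/2}$, and the third by Lemma \ref{le:neg}. This proves $i)$ and uniqueness. Part $ii)$ follows in the same way from
\begin{equation}\label{Q}
Q[w,w]=\langle Hw,w\rangle+(p-2)\eps\int|v|^{p-2}w^2-2B(vw,vw).
\end{equation}

Let $(m_n,\eps_n)\to(m,\eps)$. Testing with multiples of $v$ gives $\limsup e(m_n,\eps_n)\le e(m,\eps)$. So $v(m_n,\eps_n)$ is bounded, its only weak limit point is $v$ by $i)$, and the norms converge. Hence $v$ and $\mu$ are continuous.

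The derivative of $(v,\mu)\mapsto(E_\eps'(v)-\mu v,M(v))$, as a map from $Y_k\times\R$ to $Y_k^*\times\R$, is Fredholm of index zero. It is injective by $ii)$. The implicit function theorem now gives the $C^1$ dependence, and $\partial_me=\mu\int v\,\partial_mv=\mu/2$.
\end{proof}

So the $k$-positive solutions of \eqref{P1} are in one-to-one correspondence with the zeros of $\mu(\cdot,\eps)$. By uniqueness, $v(m,\eps)$ is radial if $k=0$, and even in $x_2$ if $k\ge1$.

We have $m\mu=\|v\|^2+\eps N-V_0(v)$, and $V_0\le CMP$ by \eqref{up1}. Hence there is $m_0>0$, independent of $\eps$, such that
\begin{equation}\label{small}
\mu(m,\eps)>0\quad\text{and}\quad e(m,\eps)\ge\tfrac14\|v(m,\eps)\|^2>0\qquad\text{for }m\le m_0 .
\end{equation}
Also $e(m,\eps)\to0$ as $m\to0$. Under \eqref{H}, inequality \eqref{up3} shows that
\begin{equation}\label{large}
\mu(m,\eps)>0\ \text{ for large }m,\qquad e(m,\eps)\to+\infty\ \text{ as }m\to\infty,
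\end{equation}
locally uniformly in $\eps>0$.

\section{Existence and nonexistence results for \eqref{P1}}\label{s3}

We assume \eqref{H}, except in Lemma \ref{le:trans} and Subsection \ref{ss:other}. For $k\ge0$ put
\[
\tilde q_k=\inf\Big\{\frac{2\|u\|^2+\frac4pN(u)}{V_0(u)}:\ u\in Y_k,\ V_0(u)>0\Big\}.
\]
This number is finite, because large dilations make $V_0$ positive, and it is positive by \eqref{up2}. The functional $I_q$ takes negative values on $Y_k$ if and only if $q>\tilde q_k$.

\subsection{A nonexistence result}

\begin{theorem}\label{th:non}
Let $\Lambda=\big(\frac{2\a}{\a-2}\big)^{\sigma/(\a+2)}$. Then $1<\Lambda<2$, and for $q\le\tilde q_k/\Lambda$ problem \eqref{P1} has no nontrivial solution in $Y_k$. In particular, it has no nontrivial solution at all for $q\le\tilde q_0/\Lambda$.
\end{theorem}
\begin{proof}
Put $t=\frac{\a-2}{\a+2}\in(0,1)$. Since $0<\sigma<\a-2$, we have $1<\Lambda<(1+1/t)^t\le2$.

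Here $a=\a-2$ and $\kappa=2\a$. Let $v\in Y_k$ be a nonzero critical point of $E_\eps$. By \eqref{poho},
\[
2E_\eps(v)=\frac1{2\a}\Big((\a+2)T+\a M+\frac{M^2}{4\pi}-\frac{2\gamma\eps}pN\Big).
\]
Choose $s=\frac1{\a+2}\log\frac{2\a}{\a-2}$, so that $1-e^{-(\a+2)s}=\frac{\a+2}{2\a}$. The function $\lambda\mapsto(1-e^{-\lambda s})/\lambda$ is decreasing and tends to $s$ as $\lambda\to0$. Therefore $1-e^{-\a s}\ge\frac12$ and $s\ge\frac1{2\a}$. With $\eps'=e^{-\gamma s}\eps$, formula \eqref{scal} gives
\begin{align*}
2e^{-\kappa s}E_{\eps'}(v_s)&=2E_\eps(v)-(1-e^{-(\a+2)s})T-(1-e^{-\a s})M-\frac{sM^2}{4\pi}\\
&\le-\frac{\gamma\eps}{\a p}N<0 .
\end{align*}
Since $2\gamma=(p-2)\sigma$, the parameter $\eps'$ corresponds to the coupling $e^{\sigma s}q=\Lambda q$. Hence $\Lambda q>\tilde q_k$.
\end{proof}

\subsection{Positive solutions}

We write $\mu_m,\mu_\eps$ for the partial derivatives of $\mu$, and $\dot v=\partial_mv$. The next lemma shows that, at a degenerate zero of $\mu$, strengthening the coupling always makes $\mu$ negative.

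\begin{lemma}\label{le:trans}
Let $p>2$, $\a>0$, $k\ge0$, and suppose that $\mu(m,\eps)=0$. At this point:
\begin{itemize}
\item[$i)$] if $\gamma\nu\eps N(v)\le pm$, then $\mu_m<0$;
\item[$ii)$] if $\mu_m\ge0$, then $\mu_\eps>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Differentiate $E'_\eps(v)=\mu v$ and $M(v)=m$. For $w\in Y_k$ we obtain
\begin{align*}
Q[\dot v,w]&=\mu_m\int vw,&\int v\dot v&=\frac12,\\
Q[\partial_\eps v,w]+\int|v|^{p-2}vw&=\mu_\eps\int vw,&\int v\,\partial_\eps v&=0 .
\end{align*}
In particular $Q[\dot v,\partial_\eps v]=0$. Taking $w=\dot v$, we find
\begin{equation}\label{der}
\mu_m=2Q[\dot v,\dot v],\qquad\mu_\eps=2\int|v|^{p-2}v\dot v .
\end{equation}

Let $z=\frac a2v-x\cdot\nabla v\in Y_k$. Differentiate \eqref{poho} at the critical point $v$ in a direction $w\in C_c^\infty$. This gives $Q[z,w]=\Theta'(v)[w]$, which extends to all $w\in X$ by density. Hence
\[
Q[z,z]=\frac d{ds}\Theta(v_s)\Big|_{s=0}\le\frac{\gamma\nu}p\eps N-\frac{(a+2)^2}2m\le\frac{\gamma\nu}p\eps N-2m,
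\]
because the terms in $T$, $P$ and $M^2$ are nonpositive.

We have $\int vz=\frac{a+2}2m$. So $z=t\dot v+\zeta$, with $t=(a+2)m$ and $\int v\zeta=0$. Then $Q[\dot v,\zeta]=0$, and Lemma \ref{le:branch} $ii)$ yields
\begin{equation}\label{key}
\frac{t^2}2\mu_m+(p-2)\eps\int|v|^{p-2}\zeta^2\le\frac{\gamma\nu}p\eps N-2m .
\end{equation}
This proves $i)$.

If $\mu_m\ge0$, then \eqref{key} and the Cauchy-Schwarz inequality give
\[
\Big(\int|v|^{p-2}v\zeta\Big)^2<\frac{\gamma\nu}{p(p-2)}N^2\le\frac{\nu^2}{p^2}N^2 .
\]
The last inequality is equivalent to $2\nu\le p\kappa$, that is, to $ap+4\le2ap+4p$. Since $\int|v|^{p-2}vz=\frac\nu pN$, we conclude from \eqref{der} that
\[
\frac t2\mu_\eps=\frac\nu pN-\int|v|^{p-2}v\zeta>0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:thr}
For every $k\ge0$ there is $q_k^*\in(\tilde q_k/\Lambda,\tilde q_k)$ with the following properties.
\begin{itemize}
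\item[$i)$] \eqref{P1} has a $k$-positive solution if and only if $q\ge q_k^*$.
\item[$ii)$] For $q>q_k^*$ it has at least two: a local minimizer of $I_q|_{Y_k}$, and a mountain pass point at a positive level.
\item[$iii)$] For $q>\tilde q_k$ the first of these can be taken to be a global minimizer of $I_q|_{Y_k}$, at a negative level.
\end{itemize}
\end{proposition}
\begin{proof}
Let $S$ be the set of $\eps>0$ such that $\mu(\cdot,\eps)$ has a zero. Let $S^-$ be the set of $\eps>0$ such that $\mu(\cdot,\eps)$ takes a negative value. By \eqref{small} and \eqref{large}, $S^-\subset S$ and $S$ is closed in $(0,\infty)$. The set $S^-$ is open, and $S$ is bounded by Theorem \ref{th:non}.

Let $\tilde\eps$ correspond to $\tilde q_k$. For $\eps<\tilde\eps$ there is $m$ with $e(m,\eps)<0$. By \eqref{small} and \eqref{large}, these $m$ stay in a compact subset of $(m_0,\infty)$ as $\eps\uparrow\tilde\eps$. So $e(m,\tilde\eps)\le0<e(m_0,\tilde\eps)$ for some $m>m_0$, and $\tilde\eps\in S^-$. Thus $\eps^*:=\max S>\tilde\eps$. Let $q_k^*$ correspond to $\eps^*$. Then $q_k^*<\tilde q_k$, and $q_k^*>\tilde q_k/\Lambda$ by Theorem \ref{th:non}.

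Suppose that $\eps_0\in S\setminus S^-$. The zeros of $\mu(\cdot,\eps_0)$ form a compact set and are minimum points. By Lemma \ref{le:trans}, $\mu_\eps>0$ at each of them. Hence every $\eps$ slightly smaller than $\eps_0$ belongs to $S^-$. Using also \eqref{small} and \eqref{large}, no $\eps$ slightly larger than $\eps_0$ belongs to $S$.

It follows that $S$ contains a left neighbourhood of each of its points. Being closed, it equals $(0,\eps^*]$. It also follows that $(0,\eps^*)\subset S^-$. In particular $i)$ holds.

Fix $\eps<\eps^*$, and choose $m'$ with $\mu(m',\eps)<0$. Let $m_+$ minimize $e(\cdot,\eps)$ on $[m',\infty)$, and let $m_-$ maximize it on $(0,m_+]$. Then $m_+>m'$ and $e(m_-,\eps)>\max\{0,e(m_+,\eps)\}$. So $m_-<m_+$ are zeros of $\mu(\cdot,\eps)$.

The function $v(m_+,\eps)$ minimizes $E_\eps$ on the open set $\{w\in Y_k:M(w)>m'\}$. Every path in $Y_k$ from $0$ to $v(m_+,\eps)$ meets $\{M=m_-\}$. On the other hand, $m\mapsto v(m,\eps)$ is such a path, and $E_\eps\le e(m_-,\eps)$ along it. So $v(m_-,\eps)$ is at the mountain pass level, and $ii)$ is proved.

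If $\eps<\tilde\eps$, then $e(\cdot,\eps)$ attains a negative minimum. We take $m_+$ to be a minimum point and $m'<m_+$, which gives $iii)$.
\end{proof}

To count the positive solutions we need to understand those of large mass.

\begin{lemma}\label{le:big}
Let $k=0$. There is $m_1$, independent of $\eps$, such that $\mu_m>0$ at every zero $(m,\eps)$ of $\mu$ with $m\ge m_1$.
\end{lemma}
\begin{proof}
Let $\mu(m,\eps)=0$. Below, $o(\cdot)$ refers to $m\to\infty$ and is uniform in $\eps$. Recall that $v$ is radial and that $\a>2$. Put
\[
\phi=\phi_v,\qquad h=\eps v^{p-2},\qquad U=\phi-1-r^\a,
\]
so that $W=h-U$ and $\Delta v=Wv$. By Newton's theorem, $\phi(r)=\frac1{2\pi}\int\log\max\{r,|y|\}\,v^2(y)\,dy$. Hence
\begin{equation}\label{newton}
\phi(r)\ge\frac m{2\pi}\log r,\qquad0\le r\phi'(r)=\frac1{2\pi}\int_{B_r}v^2\le\frac m{2\pi}.
\end{equation}

\emph{Step 1: the radius of the solution.} For large $m$ we have $U(2)>0$, so $U$ has a largest zero $R>2$. By \eqref{newton},
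\begin{equation}\label{R}
\frac m{2\pi}\log R\le\phi(R)=1+R^\a .
\end{equation}
Thus $R\to\infty$ and $m=o(R^\a)$. Since $\phi$ is increasing, $U\le R^\a$ everywhere. At a maximum point of $v$ we have $W\le0$, and so $h\le R^\a$ everywhere. For $r\ge R$ and large $m$,
\begin{equation}\label{out}
W\ge-U\ge r^\a-R^\a-\frac m{2\pi}\log\frac rR\ge R^\a\log\frac rR .
\end{equation}

\emph{Step 2: $W\ge-o(R^\a)$ in $B_R$.} We have $-\Delta v\le R^\a v$. The local maximum principle \cite[Theorem 8.17]{GT} on discs of radius $R^{-\a/2}$ gives $v^2\le CR^\a m$. By \eqref{newton},
\[
\phi'\le Cm\min\{r^{-1},R^\a r\}\le CmR^{\a/2}.
\]
So $|\nabla U|=o(R^{3\a/2})$ in $B_{2R}$.

Fix $\eta>0$ and $x_0\in B_R$. Let $D$ be the disc centred at $x_0$ whose first Dirichlet eigenvalue is $\eta R^\a$. Its radius is $C\eta^{-1/2}R^{-\a/2}$, so for large $m$ the oscillation of $U$ on $D$ is at most $\eta R^\a$. Let $g$ be the first eigenfunction of $D$, normalized by $g(x_0)=\max g=1$. The quotient $v/g$ attains its minimum $t$ at an interior point $x_1$.

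At $x_1$ we have $\Delta v\ge t\Delta g=-\eta R^\a v$, that is, $W(x_1)\ge-\eta R^\a$. Moreover $v(x_0)\ge t\ge v(x_1)$, so $h(x_0)\ge h(x_1)$. Therefore $W(x_0)\ge-2\eta R^\a$.

\emph{Step 3: $\phi\ge(1-o(1))R^\a$ everywhere.} On the annulus $R/4\le r\le R/2$, \eqref{newton} and \eqref{R} give $U\ge(\frac34-o(1))R^\a$. By Step 2, on this annulus $h\ge\frac12R^\a\ge\frac12\max h$. So $\max v^2$ is at most a constant times the minimum of $v^2$ on the annulus, whence $v^2\le Cm/R^2$. Then \eqref{newton} gives $\phi(R)-\phi(0)\le Cm=o(R^\a)$.

\emph{Step 4: a comparison function.} The operator $L=-\Delta+W+(p-2)h$ is positive definite on $X$, since $-\Delta+W\ge0$. From the equation,
\[
Lv=(p-2)hv,\qquad L(x\cdot\nabla v)=(rU'-2W)v .
\]
Let $\psi=\frac\a{p-2}v-x\cdot\nabla v$. Using $h+r^\a=W+\phi-1$, we obtain
\[
L\psi=bv,\qquad b=(\a+2)W+f,\qquad f=\a(\phi-1)-r\phi' .
\]
Put $\omega=1+\log_+(r/R)$. By Steps 2 and 3 and \eqref{out},
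\begin{equation}\label{b}
b\ge(\a-o(1))R^\a\omega\qquad\text{in }\R^2 .
\end{equation}

Next we bound $\langle L\psi,\psi\rangle=\int bv\psi$. In the plane $\int\nabla v\cdot\nabla(x\cdot\nabla v)=0$, so
\[
\int Wv\psi=\int\psi\Delta v=-\frac\a{p-2}T\le0 .
\]
An integration by parts gives
\[
\int fv\psi=\Big(\frac\a{p-2}+1\Big)\int fv^2+\frac12\int rf'v^2 .
\]
Here $rf'=\a r\phi'-r^2v^2\le Cm$ and $f\le\a R^\a+Cm\log_+(r/R)$. Since $\int Wv^2=-T\le0$ and $W\ge-R^\a$, inequality \eqref{out} shows that $\int\log_+(r/R)\,v^2\le m$. As $m=o(R^\a)$, we arrive at
\begin{equation}\label{psi}
\langle L\psi,\psi\rangle\le\a^2\Big(\frac1{p-2}+\frac1\a+o(1)\Big)R^\a m .
\end{equation}

\emph{Step 5: conclusion.} For $r,s>0$ we have
\[
\log\max\{r,s\}=\log R+\log_+\frac rR+\log_+\frac sR-G(r,s),
\]
where
\[
G(r,s)=\int_0^R1_{\{r<t\}}1_{\{s<t\}}\frac{dt}t+\int_R^\infty1_{\{r>t\}}1_{\{s>t\}}\frac{dt}t
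\]
is a positive semidefinite kernel. Apply Newton's theorem to the radial function $\xi=v\dot v$, and use \eqref{R}:
\[
B(\xi,\xi)\le\frac1{2\pi}\int|\xi|\int\Big(\log R+2\log_+\frac rR\Big)|\xi|\le(1+o(1))\frac{R^\a}m\Big(\int\omega|\xi|\Big)^2 .
\]
By \eqref{b} and the Cauchy-Schwarz inequality for $L$,
\[
(\a-o(1))^2R^{2\a}\Big(\int\omega|\xi|\Big)^2\le\langle L\psi,|\dot v|\rangle^2\le\langle L\psi,\psi\rangle\langle L\dot v,\dot v\rangle .
\]
Combine these two bounds with \eqref{Q}, \eqref{der} and \eqref{psi}:
\[
\frac{\mu_m}2=\langle L\dot v,\dot v\rangle-2B(\xi,\xi)\ge\Big(1-\frac2{p-2}-\frac2\a-o(1)\Big)\langle L\dot v,\dot v\rangle .
\]
Finally, $\frac2{p-2}+\frac2\a<1$ is exactly condition \eqref{H}.
\end{proof}

\begin{theorem}\label{th:main}
Let $p>4$ and $\a>\tilde p$. There are $q_0^*\in(\tilde q_0/\Lambda,\tilde q_0)$ and $q^{**}\ge\tilde q_0$ such that the following hold.
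\begin{itemize}
\item[$i)$] Every positive solution of \eqref{P1} is radial. There is none for $q<q_0^*$, and at least one for $q=q_0^*$. For $q>q_0^*$ there are at least two: a local minimizer of $I_q$ on $X$ and a mountain pass point.
\item[$ii)$] For every $q>0$, $I_q$ is coercive on $X$ and attains its infimum, which is negative if and only if $q>\tilde q_0$. Every nonzero minimizer is radial and has constant sign.
\item[$iii)$] For $q>q^{**}$ there are exactly two positive solutions. The one of larger mass is, up to sign, the only global minimizer of $I_q$.
\item[$iv)$] The pairs $(q,u)$, with $u$ a positive solution of \eqref{P1}, form a single simple $C^1$ curve in $(0,\infty)\times X$, and $q\to\infty$ at both of its ends.
\end{itemize}
\end{theorem}
\begin{proof}
Parts $i)$ and $ii)$ follow from \eqref{up3}, Lemma \ref{le:branch} and Proposition \ref{pr:thr} with $k=0$.

To prove $iii)$, let $\mu(m,\eps)=0$ with $m\le m_1$. By \eqref{up1},
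\[
\|v\|^2\le V_0(v)\le Cm^{3/2}P^{1/2}\le Cm_1^{3/2}\|v\| .
\]
So $\|v\|\le C$, and the Gagliardo-Nirenberg inequality gives $N\le CmT^{(p-2)/2}\le Cm$. By Lemma \ref{le:trans} $i)$, for small $\eps$ we have $\mu_m<0$ at every zero of $\mu(\cdot,\eps)$ in $(0,m_1]$. By Lemma \ref{le:big}, $\mu_m>0$ at every zero in $[m_1,\infty)$.

Two consecutive zeros cannot have derivatives of the same strict sign, so each of these intervals contains at most one zero. By $i)$ there are exactly two in all. Only the larger one is a local minimum point of $e(\cdot,\eps)$, and $iii)$ follows.

To prove $iv)$, consider $Z=\{\mu=0\}\subset(0,\infty)^2$. By Lemma \ref{le:trans} $ii)$, $\nabla\mu\ne0$ on $Z$. So $Z$ is a $C^1$ curve without boundary.

No component of $Z$ is a circle. Indeed, the normal field $\nabla\mu$ would point either always outwards or always inwards. At the points where $\eps$ is largest and smallest we would then have $\mu_m=0$ and opposite signs of $\mu_\eps$, contrary to Lemma \ref{le:trans} $ii)$.

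So each component is an open arc. By \eqref{small}, \eqref{large} and Theorem \ref{th:non}, the set $Z\cap\{\eps\ge\delta\}$ is compact for every $\delta>0$. Hence $\eps\to0$ at both ends of each component, and each component meets $\{\eps=\delta\}$ at least twice for small $\delta$. By $iii)$ there is only one component. It remains to note that $(m,\eps)\mapsto(q,q^{-1/2}v(m,\eps))$ is a $C^1$ embedding.
\end{proof}

\begin{remark}\label{re:open}
Part $ii)$ answers the question in \cite[Remark 3.6]{AP}. Part $iii)$ shows that, for large $q$, all but at most two pairs of the radial solutions in Theorem \ref{th:AP} change sign.

We expect the curve in $iv)$ to have a single turning point. There would then be exactly one positive solution at $q_0^*$ and exactly two for all $q>q_0^*$. We have proved the latter only for $q>q^{**}$. We also do not know whether sign-changing solutions can exist for $\tilde q_0/\Lambda<q<q_0^*$.
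\end{remark}

\subsection{Nonradial solutions}

For $k\ge1$, a $k$-positive solution has exactly $2k$ nodal domains, which are congruent sectors. Solutions with different $k$ are therefore not related by a rotation or a change of sign.

\begin{theorem}\label{th:nonrad}
Let $p>4$, $\a>\tilde p$ and $k\ge1$. Then \eqref{P1} has a $k$-positive solution if and only if $q\ge q_k^*$, and at least two if $q>q_k^*$. Moreover
\[
c\,\frac{k^{2\sigma/(\a+2)}}{\log(k+1)}\le q_k^*<\tilde q_k\le C\,\frac{k^{2\sigma/(\a+2)}}{\log(k+1)} .
\]
Consequently, for every large $q$ there are at least $c\,(q\log q)^{(\a+2)/(2\sigma)}$ pairwise noncongruent nonradial solutions of negative energy, and as many of positive energy.
\end{theorem}
\begin{proof}
The first assertion is Proposition \ref{pr:thr}. Since $\tilde q_k/2<q_k^*<\tilde q_k$, it is enough to estimate $\tilde q_k$. By \eqref{up2},
\[
\tilde q_k\ge c\inf_{\ell\ge R_k}\frac{\ell^\sigma}{\log(C_0\ell)}\ge c'\frac{R_k^\sigma}{\log(C_0R_k)} .
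\]
For the upper bound we may assume that $k$ is large. Take $u=R_k^{\a/(p-2)}w_k$. By \eqref{test},
\[
\|u\|^2+N(u)\le CR_k^{2+\frac{\a p}{p-2}},\qquad V_0(u)\ge cR_k^{4+\frac{4\a}{p-2}}\log R_k .
\]
Hence $\tilde q_k\le CR_k^\sigma/\log R_k$.

If $c$ is small and $q$ is large, it follows that $\tilde q_k<q$ for all $k\le c(q\log q)^{(\a+2)/(2\sigma)}$. Proposition \ref{pr:thr} then gives the last assertion.
\end{proof}

For $k=1$ these solutions are odd in $x_1$ and even in $x_2$. This is the symmetry of the solution found in \cite[Theorem 3.7]{AP} for one unspecified value of $q$.

\subsection{The remaining exponents}\label{ss:other}

The same tools give a complete answer in the range considered in \cite{A}.

\begin{theorem}\label{th:uniq}
Let $p>2$ and $\a>0$, and suppose that \eqref{H} fails. Then, for every $q>0$ and $k\ge0$, problem \eqref{P1} has exactly one $k$-positive solution. In particular it has exactly one positive solution, and this solution is radial.
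\end{theorem}
\begin{proof}
Now $\gamma\le0$. By \eqref{scal}, $E_\eps(w_s)\to-\infty$ as $s\to+\infty$ for every nonzero $w\in Y_k$. So $e(\cdot,\eps)$ takes negative values, and by \eqref{small} the function $\mu(\cdot,\eps)$ changes sign. By Lemma \ref{le:trans} $i)$, $\mu_m<0$ at each of its zeros. Hence it has exactly one.
\end{proof}

\section{Existence of solutions for \eqref{P2}}\label{s4}

\begin{theorem}\label{th:P2}
Let $\a>0$, $p>2$ and $q>0$. For every sufficiently large $k$, problem \eqref{P2} has a nontrivial solution in $Y_k$. In particular, it has infinitely many pairwise noncongruent solutions.
\end{theorem}

The difficulty met in \cite{AP} is to bound Palais-Smale sequences. We avoid it by modifying the functional where $N$ is large, in the spirit of the cut-off method of \cite{JL}. The next estimate will show that the modification does not affect the critical point we find.

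\begin{proposition}\label{pr:low}
There is an absolute constant $C$ such that $V_0(u)\ge-Ck^{-4}T(u)^2$ for all $k\ge1$ and $u\in Y_k$.
\end{proposition}
\begin{proof}
Let $u\ne0$, and identify $\R^2$ with $\mathbb C$. The function $u^2$ is invariant under the rotation by $2\pi/k$, and
\[
\prod_{j=1}^k|x-e^{2\pi ij/k}y|=|x^k-y^k|\ge|y|^{k-1}\big||x|-|y|\big| .
\]
Let $F(r)=r\int_0^{2\pi}u^2(re^{i\theta})\,d\theta$. Averaging over the rotations, we get
\[
2\pi V_0(u)\ge\frac{k-1}kM\int u^2\log|y|\,dy+\frac1k\int_0^\infty\!\!\int_0^\infty\log|r-s|\,F(r)F(s)\,dr\,ds .
\]
By Jensen's inequality and \eqref{hardy}, $\int u^2\log|y|\,dy\ge\frac M2\log\frac{k^2M}T$.

Next, $\int_0^\infty F=M$ and
\[
F(r)\le2r\int_r^\infty\!\!\int_0^{2\pi}|u||\partial_su|\,d\theta\,ds\le2\sqrt{MT}.
\]
Among densities on the line with this mass and this upper bound, $\int\log|r-s|F(s)\,ds$ is smallest for the one equal to $2\sqrt{MT}$ on an interval centred at $r$. So this integral is at least $M\log\frac{\sqrt{M/T}}{4e}$. Altogether,
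\[
2\pi V_0(u)\ge\frac{M^2}2\log\frac{k^2M}T-\frac{\log(4ek)}kM^2\ge\frac{M^2}2\log\frac{k^2M}{16e^2T}.
\]
We conclude by the inequality $M^2\log(M/A)\ge-A^2/(2e)$, with $A=16e^2T/k^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:P2}]
Here constants may depend on $q$. Let $k$ be large, put $K=R_k^{2\a}=k^{4\a/(\a+2)}$, and consider on $Y_k$ the $C^1$ functional
\[
\tilde J(u)=J_q(u)-\frac1K\big(N(u)-K\big)_+^2 .
\]
Since $p>2$, direct computation gives
\begin{align}
4\tilde J(u)-\tilde J'(u)[u]&\ge\|u\|^2-N+4(N-K)_+\ge\|u\|^2-K,\label{j1}\\
2\tilde J(u)-\tilde J'(u)[u]&\ge\frac q2V_0(u)+\frac{p-2}pN .\label{j2}
\end{align}
By \eqref{j1}, Palais-Smale sequences are bounded. Since $V_0'$ and $N'$ are compact, $\tilde J$ satisfies the Palais-Smale condition.

On a small sphere around the origin $\tilde J$ has a positive lower bound, while
\[
\tilde J(tw_k)\le\frac{t^2}2\|w_k\|^2-\frac{qt^4}4V_0(w_k).
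\]
By the mountain pass theorem \cite{AR} and \eqref{test}, $\tilde J$ has a critical point $u_k\in Y_k$ at a level $c_k$ with
\[
0<c_k\le\frac{\|w_k\|^4}{4qV_0(w_k)}\le\frac{CK}{\log R_k}=o(K)\qquad(k\to\infty).
\]
By \eqref{j1}, $\|u_k\|^2\le4c_k+K\le2K$. Then \eqref{j2} and Proposition \ref{pr:low} give
\[
\frac{p-2}pN(u_k)\le2c_k+Ck^{-4}K^2=o(K),
\]
because $K=o(k^4)$. So $N(u_k)<K$ for large $k$. Thus $u_k$ is a nonzero critical point of $J_q|_{Y_k}$, and hence a solution of \eqref{P2}.

Finally, the quotient $T(u)/\int|x|^{-2}u^2$ is invariant under rotations, reflections and change of sign. By \eqref{hardy} it is at least $k^2$ at $u_k$. So infinitely many of the $u_k$ are pairwise noncongruent.
\end{proof}

\end{document}
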